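\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\epsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\begin{document}
\title{Roth's Theorem with Restricted Differences Depends on the Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roth's theorem says that every dense set of integers contains three points $x, x+d, x+2d$. It stays true when $d$ must belong to certain thin sets $D$, such as the squares or the shifted primes. These sets also work for $x, x+d, x+3d$. Must a set $D$ which works for the first pattern work for the second?

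We show that it need not. To a three-point pattern whose gaps, in lowest terms, are $a$, $b$ and $a+b$, attach the number $ab(a+b)$. For any set $\cS$ of odd primes, we construct a set $D$ which works for a three-point pattern if and only if no prime of $\cS$ divides this number. In particular, there is a set of differences which works for three-term progressions and for no other pattern of at least three points, in any dimension. The obstruction is an algebraic version of Mandache's labelling construction for corners.
\end{abstract}

\section{Introduction}

The starting point of this paper is Roth's theorem \cite{roth}, from 1953.

\begin{theorem}
For every $\alpha>0$ there is an $N_0$ such that, if $N\ge N_0$, each $A\subset[N]=\{1,\dots,N\}$ with $|A|\ge\alpha N$ contains three points $x,x+d,x+2d$ with $d\ge1$.
\end{theorem}

One can restrict the difference $d$, and one can change the pattern $\{0,1,2\}$. Let $P\subset\Z^s$ be finite. We call a set $D$ of positive integers \emph{$P$-intersective} if, for every $\alpha>0$ and all large $N$, each $A\subset[N]^s$ with $|A|\ge\alpha N^s$ contains a set $x+dP$ with $d\in D$. In ergodic theory, $\{0,1,\dots,k\}$-intersective sets are called sets of $k$-recurrence.

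The squares \cite{bl} and the shifted primes \cite{fhk} are $P$-intersective for every $P$. On the other hand, Furstenberg \cite{furstenberg} found a set of $1$-recurrence which is not a set of $2$-recurrence, and Frantzikinakis, Lesigne and Wierdl \cite{flw} separated $k$-recurrence from $(k+1)$-recurrence for every $k$. Their method cannot tell two three-point patterns apart. It rests on the fact that a nonzero multiple of $d^2$ is an integer combination of $x^2$, $(x+d)^2$ and $(x+2d)^2$, and there is such an identity for every three-point pattern. More recently, Griesmer \cite{griesmer} found a set of $2$-recurrence whose squares are not a set of recurrence, and Alweiss \cite{alweiss} (see also \cite{green}) found a set which meets every nil-Bohr set without being a set of $2$-recurrence.

There are three natural levels of intersectivity for three points, each implying the next: for the corner $\{(0,0),(1,0),(0,1)\}$, for all three-point patterns in $\Z$, and for $\{0,1,2\}$ alone. The middle one corresponds to ``$2$-recurrence of powers'' in the survey \cite{frantzikinakis}. The comparison of commuting transformations with a single one goes back to Bergelson \cite{bergelson}. Our subject is the comparison of the last two levels. Both notions are in use, and to our knowledge it has not been decided whether they agree.

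\begin{question}\label{q}
Is every set of $2$-recurrence $P$-intersective for all three-point patterns $P\subset\Z$? If not, for which patterns $P$ does this implication hold?
\end{question}

We answer both parts. For $P=\{c_0<c_1<c_2\}\subset\Z$, write $(c_1-c_0)/(c_2-c_1)=a/b$ in lowest terms, and put
\[ \Delta(P)=ab(a+b). \]
This number is always even. For example, $\Delta(\{0,1,2\})=2$ and $\Delta(\{0,1,3\})=6$.

\begin{theorem}\label{main}
Let $\cS$ be any set of odd primes. There is a set $D\subset\N$ such that, for every three-point pattern $P\subset\Z$, the set $D$ is $P$-intersective if and only if no prime in $\cS$ divides $\Delta(P)$.
\end{theorem}

\begin{theorem}\label{only}
There is a set $D\subset\N$ such that, for every $s$ and every finite $P\subset\Z^s$, the set $D$ is $P$-intersective if and only if $P$ is contained in a three-term arithmetic progression.
\end{theorem}

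The idea comes from Mandache's work on popular differences for corners \cite{mandache}. He attaches labels to the rows, columns and diagonals of the grid, and decides membership of a point from its labels. Two vertices of a corner lie on a common line and so see the same label, which has no counterpart for a progression. We use the fact that a one-dimensional pattern has the same feature modulo a prime $p$ dividing $\Delta(P)$, because two of its points are then congruent. Mandache's labels are random, and they lower the number of corners. Ours are values of a polynomial map, and they let the three points compute a polynomial of degree $p$ in $d$. A pattern whose points are distinct modulo $p$ cannot compute this polynomial.

Section~\ref{construction} sets up the labels, and Section~\ref{rigidity} shows that they are of no use to the other patterns. Section~\ref{recurrence} turns this algebraic fact into a recurrence statement. Here we use an inverse theorem of Bhangale, Khot and Minzer \cite{bkm}, the density Hales--Jewett theorem \cite{fk}, and the fact that the Kronecker factor controls double recurrence. Section~\ref{integers} transfers everything to $\Z$.

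A \emph{$\Z^n$-system} is a measure-preserving action $T$ of $\Z^n$ on a standard probability space $(\Omega,\mu)$. We will use the following standard facts.

\begin{lemma}\label{standard}
\begin{itemize}
\item[(a)] $D$ is $P$-intersective if and only if, for every $\Z^s$-system and every $Y$ with $\mu(Y)>0$, there is a $d\in D$ with $\mu(\bigcap_{v\in P}T^{-dv}Y)>0$.
\item[(b)] If $D$ is $P$-intersective, and $Q\subset\Z^{s'}$ lies in the image of $P$ under a rational affine map, then $D$ is $Q$-intersective.
\item[(c)] Let $P\subset\Z$ be finite, $E\subset\Z^n$ and $\alpha>0$. Suppose that for every ergodic $\Z^n$-system and every $Y$ with $\mu(Y)\ge\alpha$ there is a $d\in E$ with $\mu(\bigcap_{c\in P}T^{-cd}Y)>0$. Then some finite subset of $E$ has this property for all $\Z^n$-systems.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is Furstenberg's correspondence principle and its converse \cite{furstenberg}. In (b), passing to subsets and translates is trivial, and integer linear maps are handled by (a), composing the action with the map. To clear a denominator $m$, note that if $A$ contains no $x+dQ$ then $mA$ contains no $x+d(mQ)$.

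In (c), the ergodic decomposition removes the word ``ergodic''. It suffices to treat shift-invariant measures on $\{0,1\}^{\Z^n}$, with $Y=\{\omega:\omega_0=1\}$. Those with $\mu(Y)\ge\alpha$ form a compact set, and each $d\in E$ works for an open set of them. Take a finite subcover.
\end{proof}

\section{Construction}\label{construction}

In this section and the next, $p=2h+1$ is a fixed odd prime.

\subsection{A hypergraph}

\begin{lemma}\label{design}
There is a family $\cB$ of $p$-element sets, called blocks, such that:
\begin{itemize}
\item[(i)] two distinct blocks have at most $h$ points in common;
\item[(ii)] if $1\le|U|\le h$, the number of blocks containing $U$ is divisible by $p$;
\item[(iii)] $|\cB|$ is finite and not divisible by $p$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a prime $r>\binom{2p-1}{p}$, and assign distinct elements $c_J\in\F_r$ to the $p$-element sets $J\subset[2p-1]$. For each $J$, and each polynomial $g$ over $\F_r$ of degree at most $h$ whose coefficient in degree $h$ is $c_J$, take the block $\{(i,g(i)):i\in J\}$.

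Different pairs $(J,g)$ have different polynomials $g$, and two such polynomials agree in at most $h$ places. This gives (i), and shows that $|\cB|=\binom{2p-1}{p}r^h$. A set of $j\le h$ points lies either in no block or in exactly $\binom{2p-1-j}{p-1}r^{h-j}$ blocks. By Lucas's theorem, $\binom{2p-1}{p}\equiv1$ and $\binom{2p-1-j}{p-1}\equiv0\pmod p$ for $1\le j\le h$.
\end{proof}

\subsection{The labels}

Let $W$ be the union of the blocks, and let $\cU$ consist of the sets $U$ with $1\le|U|\le h$ which lie in some block. For $\sigma\in\F_p^W$ and $U\subset W$, put
\[ \sigma^U=\prod_{a\in U}\sigma_a,\qquad f(\sigma)=\sum_{B\in\cB}\sigma^B,\qquad f_U(\sigma)=\sum_{B\in\cB,\ B\supset U}\sigma^{B\setminus U}. \]
Let $G_p$ be the vector space over $\F_p$ with basis $e_U,e'_U$, for $U\in\cU$. Give it the symmetric bilinear form with $\langle e_U,e'_U\rangle=1$ and all other products of basis vectors zero. Define
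\[ \gamma(\sigma)=\sum_{U\in\cU}\big(\sigma^Ue_U+f_U(\sigma)e'_U\big),\qquad V_p=\gamma(\F_p^W). \]

We can expand $\gamma(\sigma)=\sum_{U\subset W}\sigma^U\varepsilon_U$. By Lemma~\ref{design}(i), a set of more than $h$ points lies in at most one block. Therefore
\begin{equation}\label{coefficients}
\varepsilon_U=e_U\quad\text{and}\quad\varepsilon_{B\setminus U}=e'_U\qquad\text{whenever }U\in\cU\text{ and }U\subset B\in\cB,
\end{equation}
and all other coefficients vanish. In particular $\varepsilon_B=0$ for every block $B$. Each $\varepsilon_U$ is an integer combination of values of $\gamma$, so $V_p$ generates $G_p$. Also $0\in V_p$.

For $x\in G_p$, let $\xi(x)\in\F_p^W$ list the coefficients of the vectors $e_{\{a\}}$ in $x$. This is a linear map with $\xi(\gamma(\sigma))=\sigma$. We define a polynomial $C$ and a label $X_x\in G_p$ by
\[ C(x)=f(\xi(x)),\qquad X_x=\gamma(\xi(x)). \]

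\begin{lemma}\label{identity}
For $x\in G_p$ and $d\in V_p$ we have $C(x+d)-C(x)=\langle X_x,d\rangle+C(d)$.
\end{lemma}
\begin{proof}
Write $\rho=\xi(x)$ and $d=\gamma(\sigma)$. When a block is split into two nonempty parts, exactly one part has size at most $h$. Expanding each product $(\rho+\sigma)^B$ therefore gives
\[ f(\rho+\sigma)=f(\rho)+f(\sigma)+\sum_{U\in\cU}\big(\sigma^Uf_U(\rho)+\rho^Uf_U(\sigma)\big). \]
The last sum is $\langle\gamma(\rho),\gamma(\sigma)\rangle$.
\end{proof}

We extend these definitions to $G_p^N$. The label is taken in each of the $N$ components, while $C$ and the bilinear form are summed over the components. Lemma~\ref{identity} then holds for $x\in G_p^N$ and $d\in V_p^N$.

\subsection{Patterns with two congruent points}

Put $n=N\dim G_p$, and identify $G_p^N$ with $\F_p^n$.

\begin{lemma}\label{test}
Let $u,v$ be nonzero integers with $p\nmid u$ and $p\mid v$. There are functions $\Phi,\Gamma:\Z^n\to\F_p$ such that
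\[ \big(\Phi(x+ud)-\Phi(x)\big)-\big(\Gamma(x+vd)-\Gamma(x)\big)=C(d\bmod p) \]
for all $x,d\in\Z^n$ with $(d\bmod p)\in V_p^N$.
\end{lemma}
\begin{proof}
Write $v=p^kv'$ with $p\nmid v'$. For $x\in\Z^n$ define two elements of $\F_p^n$ by
\[ \bar x=u^{-1}(x\bmod p),\qquad \hat x=(v')^{-1}\big(\lfloor x/p^k\rfloor\bmod p\big), \]
with the integer part taken in each coordinate. Set $\Phi(x)=C(\bar x)$ and $\Gamma(x)=\langle X_{\bar x},\hat x\rangle$.

Adding $ud$ to $x$ adds $d\bmod p$ to $\bar x$. Adding $vd$ to $x$ leaves $\bar x$ unchanged, and so leaves the label unchanged, while it adds $d\bmod p$ to $\hat x$. Now apply Lemma~\ref{identity}.
\end{proof}

Thus a set on which $\Phi$ and $\Gamma$ are both constant contains no triple $x,x+ud,x+vd$ with $(d\bmod p)\in V_p^N$ and $C(d\bmod p)\ne0$. Such sets have density about $p^{-2}$ or more, however large $N$ is.

\section{Rigidity}\label{rigidity}

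We now show that there is no identity like that of Lemma~\ref{test} for a pattern whose points are distinct modulo $p$.

\begin{theorem}\label{rigid}
Let $c_0,c_1,c_2$ be integers which are distinct modulo $p$. Let $H$ be an abelian group, and let $\kappa\in H$ satisfy $p\kappa=0$. Suppose that $\phi_0,\phi_1,\phi_2:G_p\to H$ satisfy
\[ \sum_{j=0}^2\phi_j(x+c_jd)=C(d)\kappa\qquad\text{for all }x\in G_p,\ d\in V_p. \]
Then $\kappa=0$, and each function $p\phi_j$ is constant.
\end{theorem}

For $g\in G_p$ and $\psi:G_p\to H$, write $\tau_g\psi(x)=\psi(x+g)$ and $\partial_g=\tau_g-1$. These operators commute. If $\partial_g^2\psi=0$, then $\partial_{tg}\psi=t\,\partial_g\psi$ for all integers $t$, and taking $t=p$ gives $p\,\partial_g\psi=0$.

\subsection{Lines}

\begin{lemma}\label{line}
Let $\lambda\not\equiv0,1\pmod p$ be an integer, let $d,e\in G_p$ and let $b,b'\in H$. Suppose that $\psi_0,\psi_1,\psi_2:G_p\to H$ satisfy
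\[ \psi_0+\tau_{d+te}\psi_1+\tau_{\lambda(d+te)}\psi_2=b+tb'\qquad\text{for }t=0,1,2. \]
Then $\partial_e^2\psi_1=\partial_e^2\psi_2=0$ and $\partial_e\psi_1+\lambda\tau_{(\lambda-1)d}\partial_e\psi_2=b'$.
\end{lemma}
\begin{proof}
Subtract consecutive equations and translate. This gives
\[ \partial_e\psi_1+\tau_{(\lambda-1)(d+te)}\partial_{\lambda e}\psi_2=b'\qquad\text{for }t=0,1. \]
Subtracting again gives $\partial_{(\lambda-1)e}\partial_{\lambda e}\psi_2=0$. Since $e$ is a multiple of both $(\lambda-1)e$ and $\lambda e$, the operator $\partial_e$ is a multiple of both $\partial_{(\lambda-1)e}$ and $\partial_{\lambda e}$. So $\partial_e^2\psi_2=0$. The case $t=0$ of the display is now the stated identity, and applying $\partial_e$ to it gives $\partial_e^2\psi_1=0$.
\end{proof}

\begin{lemma}\label{multiaffine}
Let $\eta(\sigma)=\sum_{U\subset[m]}\sigma^U\eta_U$, with $\eta_U\in G_p$. Suppose that $\partial_{\eta(\sigma)}^2\psi=0$ for all $\sigma\in\F_p^m$. Then $p\,\partial_{\eta_U}\psi=0$ for every $U$, and
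\[ \partial_{\eta(\sigma)}\psi=\sum_U\sigma^U\partial_{\eta_U}\psi. \]
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Write $\eta=\eta'+\sigma_m\eta''$, where $\eta'$ and $\eta''$ depend only on the other variables. Fix these variables, and let $g$ and $g'$ be the values of $\eta'$ and $\eta''$. For all $t$ we have
\[ \psi-2\tau_{g+tg'}\psi+\tau_{2(g+tg')}\psi=0. \]
Lemma~\ref{line} with $\lambda=2$ gives $\partial_{g'}^2\psi=0$ and $2\partial_g\partial_{g'}\psi=0$. As $p\,\partial_{g'}\psi=0$ and $p$ is odd, $\partial_g\partial_{g'}\psi=0$. Hence $\partial_{g+tg'}\psi=\partial_g\psi+t\,\partial_{g'}\psi$. Both $\eta'$ and $\eta''$ satisfy the hypothesis of the lemma, and the result follows by induction.
\end{proof}

\subsection{Comparing coefficients}

\begin{proof}[Proof of Theorem~\ref{rigid}]
After translating $x$ by $-c_0d$ and dilating the arguments of the $\phi_j$ by $c_1-c_0$, we may assume that $(c_0,c_1,c_2)=(0,1,\lambda)$ with $\lambda\not\equiv0,1\pmod p$.

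Fix $a\in W$. Adding $t$ to $\sigma_a$ adds $tf_{\{a\}}(\sigma)$ to $f(\sigma)$, and it adds $t\gamma_a(\sigma)$ to $\gamma(\sigma)$, where
\[ \gamma_a(\sigma)=\sum_{U\ni a}\sigma^{U\setminus\{a\}}\varepsilon_U. \]
Put $\Psi_\sigma=\phi_1+\lambda\tau_{(\lambda-1)\gamma(\sigma)}\phi_2$. By Lemma~\ref{line}, the operator $\partial_{\gamma_a(\sigma)}^2$ kills $\phi_1$ and $\phi_2$, and
\begin{equation}\label{first}
\partial_{\gamma_a(\sigma)}\Psi_\sigma=f_{\{a\}}(\sigma)\kappa.
\end{equation}
Lemma~\ref{multiaffine} now gives, for $j=1,2$,
\begin{equation}\label{linear}
\partial_{\gamma_a(\sigma)}\phi_j=\sum_{U\ni a}\sigma^{U\setminus\{a\}}\partial_{\varepsilon_U}\phi_j,\qquad p\,\partial_{\varepsilon_U}\phi_j=0.
\end{equation}
The $\varepsilon_U$ generate $G_p$, so $p\phi_1$ and $p\phi_2$ are constant. So is $p\phi_0$, because $\phi_0=-\phi_1-\phi_2$ by the case $d=0$.

Next we compute $\Psi_\sigma$. Adding $t$ to $\sigma_a$ changes it by
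\[ t(\lambda-1)\lambda\,\tau_{(\lambda-1)\gamma(\sigma)}\partial_{\gamma_a(\sigma)}\phi_2=t(\lambda-1)\big(f_{\{a\}}(\sigma)\kappa-\partial_{\gamma_a(\sigma)}\phi_1\big), \]
where we used (\ref{first}). By (\ref{linear}), the right side of the equation
\[ \Psi_\sigma=\Psi_0+(\lambda-1)\Big(f(\sigma)\kappa-\sum_{U'}\sigma^{U'}\partial_{\varepsilon_{U'}}\phi_1\Big) \]
changes by the same amount. This holds for every $a$, and the two sides agree at $\sigma=0$, so the equation is valid for all $\sigma$. Substitute it in (\ref{first}) and use (\ref{linear}) again, noting that $\Psi_0=\phi_1+\lambda\phi_2$. We obtain
\[ f_{\{a\}}(\sigma)\kappa=\sum_{U\ni a}\sigma^{U\setminus\{a\}}\partial_{\varepsilon_U}\Psi_0-(\lambda-1)\sum_{U\ni a}\sum_{U'}\sigma^{U\setminus\{a\}}\sigma^{U'}\partial_{\varepsilon_U}\partial_{\varepsilon_{U'}}\phi_1. \]

Both sides are polynomials in $\sigma$ with coefficients in a vector space over $\F_p$, and they have degree at most $2<p$ in each variable. So their coefficients agree. Let $B$ be a block, choose $a\in B$, and look at the coefficient of $\sigma^{B\setminus\{a\}}$. The first sum contributes nothing, since $\varepsilon_B=0$. The second has one term for each unordered partition of $B$ into two nonempty parts. By (\ref{coefficients}),
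\[ \kappa=-(\lambda-1)\sum_{U\in\cU,\ U\subset B}\partial_{e_U}\partial_{e'_U}\phi_1. \]
The term indexed by $U$ does not depend on $B$, and it is killed by $p$. Summing over all blocks and using Lemma~\ref{design}(ii), we get $|\cB|\kappa=0$. By Lemma~\ref{design}(iii), $\kappa=0$.
\end{proof}

\section{Recurrence}\label{recurrence}

Fix a finite nonempty set $S$ of odd primes, with product $M$, and a pattern $P=\{c_0,c_1,c_2\}$ whose three differences are coprime to $M$. Put
\[ G=\prod_{p\in S}G_p,\qquad V=\prod_{p\in S}V_p,\qquad Z=\prod_{p\in S}\F_p. \]
The polynomials $C$ for the different primes combine to give maps $C:G\to Z$ and $C:G^N\to Z$. Write $\mathbf 1=(1,\dots,1)\in Z$. The goal of this section is the following statement.

\begin{theorem}\label{recurrent}
Let $\alpha>0$, let $N$ be large in terms of $\alpha$, $P$ and $S$, and let $\pi:\Z^n\to G^N$ be a surjective homomorphism. There is a finite set
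\[ E\subset\{d\in\N^n:\ \pi(d)\in V^N,\ C(\pi(d))=\mathbf 1\} \]
such that, for every $\Z^n$-system and every $Y$ with $\mu(Y)\ge\alpha$, some $d\in E$ satisfies $\mu(\bigcap_jT^{-c_jd}Y)>0$.
\end{theorem}

We first show that the value of $C$ is equidistributed among the copies of $P$ in any dense set, and then that there are many such copies.

\subsection{Correlation}

Let $\theta$ be a probability distribution on a product $\Sigma_0\times\Sigma_1\times\Sigma_2$ of finite sets. It is \emph{pairwise connected} if, for all $i\ne j$, the support of its marginal on $\Sigma_i\times\Sigma_j$ is a connected bipartite graph. An \emph{embedding} of $\theta$ in an abelian group $H$ is a triple of maps $s_j:\Sigma_j\to H$ with $s_0(y_0)+s_1(y_1)+s_2(y_2)=0$ on the support of $\theta$. A function on $\Sigma_0^N$ has \emph{degree at most $k$} if it is a sum of functions which each depend on at most $k$ coordinates. We need the following qualitative form of the main theorem of \cite{bkm}.

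\begin{theorem}[Bhangale, Khot and Minzer]\label{bkm}
Suppose that $\theta$ is pairwise connected and that all its embeddings in $\Z$ are constant. For every $\e>0$ there is a $k$ such that the following holds for all $N$. If $F_j:\Sigma_j^N\to\mathbb C$ are bounded by $1$ and
\[ \big|\E_{(y_0,y_1,y_2)\sim\theta^N}F_0(y_0)F_1(y_1)F_2(y_2)\big|\ge\e, \]
then there are an embedding $(s_0,s_1,s_2)$ of $\theta$ in a finite abelian group $H$, characters $\chi_1,\dots,\chi_N$ of $H$, and a function $L$ of degree at most $k$, such that
\[ \E_{y}\,F_0(y)L(y)\prod_{i=1}^N\chi_i(s_0(y_i))\ne0. \]
Here the coordinates of $y$ are independent samples from the marginal of $\theta$ on $\Sigma_0$.
\end{theorem}

Let $\nu$ be a probability distribution whose support is $V$, and let $\omega$ be a nontrivial character of $Z$. For functions $F_0,F_1,F_2$ on $G^N$, put
\[ \Lambda(F_0,F_1,F_2)=\E_{x\in G^N}\E_{d\sim\nu^N}\ \omega(C(d))\prod_{j=0}^2F_j(x+c_jd). \]

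\begin{claim}\label{small}
Let $\e>0$. If $N$ is large enough, then $|\Lambda(F_0,F_1,F_2)|<\e$ for all functions $F_j$ bounded by $1$.
\end{claim}
\begin{proof}
Take $\Sigma_j=G\times Z$. To sample from $\theta$, choose $x\in G$ uniformly, choose $d\sim\nu$, and choose $(z_0,z_1,z_2)\in Z^3$ uniformly subject to $z_0+z_1+z_2=C(d)$. The $j$-th component of the sample is $(x+c_jd,z_j)$. This distribution is pairwise connected, since $V$ contains $0$ and generates $G$, any two of the $z_j$ are arbitrary, and multiplication by $c_i-c_j$ is invertible on $G$.

Let $(s_0,s_1,s_2)$ be an embedding in a group $H$, and let $b\in Z$. Adding $b$ to $z_0$ and subtracting it from $z_1$ preserves the support. Hence
\[ s_0(x+c_0d,z_0+b)-s_0(x+c_0d,z_0)=s_1(x+c_1d,z_1)-s_1(x+c_1d,z_1-b) \]
for all $x\in G$, $d\in V$ and $z_0,z_1\in Z$. By connectedness, the common value depends only on $b$. The same argument applies with $s_2$ in place of $s_1$. So $s_j(x,z)=\phi_j(x)+\kappa(z)$ for a single homomorphism $\kappa:Z\to H$, and
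\[ \sum_j\phi_j(x+c_jd)=-\kappa(C(d)). \]
For each $p\in S$, apply Theorem~\ref{rigid} with $d\in V_p$ and $x$ in a coset of $G_p$. It shows that $\kappa=0$, so the $s_j$ do not depend on $z$. If $H=\Z$, it also shows that the $\phi_j$ are constant.

We may therefore apply Theorem~\ref{bkm} to the functions
\[ \tilde F_j(x,z)=F_j(x)\,\omega(z_1+\dots+z_N)\qquad(x\in G^N,\ z\in Z^N), \]
whose correlation is $\Lambda(F_0,F_1,F_2)$. If this had size at least $\e$, then $\tilde F_0$ would correlate with a function of $x$ times a function of degree at most $k$. For $N>k$ this is impossible. Indeed, each summand of the latter function is independent of some $z_i$, and the average of $\omega(z_i)$ is zero.
\end{proof}

\subsection{Lifting}

Now let $K$ be any finite abelian group with a surjective homomorphism $\pi:K\to G^N$. For functions $F_j$ on $K$, define $\Lambda_K$ in the same way as $\Lambda$, except that $x\in K$ is uniform, $d\in K$ is a uniformly random preimage of a sample from $\nu^N$, and the weight is $\omega(C(\pi(d)))$.

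\begin{claim}\label{lift}
Let $\e>0$. If $N$ is large enough, then $|\Lambda_K(F_0,F_1,F_2)|<\e$ for all such $K$ and $\pi$, and all functions $F_j$ bounded by $1$.
\end{claim}
\begin{proof}
Write $K$ as the product of its Sylow subgroups for primes in $S$ and a group of order coprime to $M$. The second factor lies in $\ker\pi$. By conditioning on the components of $x$ and $d$ in that factor, we may assume that it is trivial. The numbers
\[ k_0=c_1-c_2,\qquad k_1=c_2-c_0,\qquad k_2=c_0-c_1 \]
then act invertibly on $K$ and on $K_0=\ker\pi$. They satisfy $\sum k_j=\sum k_jc_j=0$.

For a character $\psi$ of $K_0$, put $\hat F_j(y,\psi)=\E_{u\in K_0}F_j(y+u)\overline{\psi(u)}$. The solutions of $\prod\psi_j=\prod\psi_j^{c_j}=1$ are exactly the triples $\psi_j=\chi^{k_j}$. Therefore
\[ \E_{u,v\in K_0}\prod_jF_j\big(x+u+c_j(d+v)\big)=\sum_\chi\prod_j\hat F_j(x+c_jd,\chi^{k_j}). \]
Extend each $\chi$ to a character $\tilde\chi$ of $K$, and put $g_{j,\chi}(y)=\hat F_j(y,\chi^{k_j})\tilde\chi(y)^{-k_j}$. This is invariant under $K_0$, so it is a function on $G^N$. Since $\prod_j\tilde\chi(x+c_jd)^{k_j}=1$, we get
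\[ \Lambda_K(F_0,F_1,F_2)=\sum_\chi\Lambda(g_{0,\chi},g_{1,\chi},g_{2,\chi}). \]
By Parseval's identity, $\sum_\chi|g_{j,\chi}(y)|^2\le1$ for every $y$.

Take independent random signs $\zeta_\chi,\zeta'_\chi$, and put
\[ g_0=\sum_\chi\zeta_\chi g_{0,\chi},\qquad g_1=\sum_\chi\zeta'_\chi g_{1,\chi},\qquad g_2=\sum_\chi\zeta_\chi\zeta'_\chi g_{2,\chi}. \]
Then $\Lambda_K(F_0,F_1,F_2)=\E\,\Lambda(g_0,g_1,g_2)$, and $\E|g_j(y)|^4\le3$ for every $y$.

Split each $g_j$ according to whether $|g_j|\le R$. In the $L^3$ norm, taken over both $y$ and the signs, $g_j$ has norm at most $3^{1/4}$ and its large part has norm at most $(3/R)^{1/3}$. Each point $x+c_jd$ is uniformly distributed, so by H\"older's inequality, removing the three large parts costs at most $9R^{-1/3}$. Choose $R$ to make this less than $\e/2$, and apply Claim~\ref{small} with $\e/(2R^3)$ to what remains.
\end{proof}

\subsection{Counting}

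For $0<t\le1$, let $\nu_t$ be the distribution which gives a uniformly random element of $V$ with probability $t$, and $0$ otherwise.

\begin{claim}\label{count}
For each $\beta>0$ there is a $\delta>0$ such that the following holds for all large $N$. There is a function $w:G^N\to[0,\infty)$, supported on $\{d\in V^N:C(d)=\mathbf 1\}$, such that
\[ \E_{x,d\in K}\,w(\pi(d))\prod_jF(x+c_jd)\ge\delta \]
for every finite abelian group $K$, every surjective homomorphism $\pi:K\to G^N$, and every $F:K\to[0,1]$ with mean at least $\beta$.
\end{claim}
\begin{proof}
By the density Hales--Jewett theorem \cite{fk}, there is an $r$ such that every subset of $\{0,1,2\}^r$ of density at least $\beta/4$ contains a combinatorial line. The set $A=\{F\ge\beta/2\}$ has density at least $\beta/2$.

Let $d_1,\dots,d_r\in K$, and write $d_I=\sum_{i\in I}d_i$. For a proportion at least $\beta/4$ of the $x\in K$, the words $y\in\{0,1,2\}^r$ with $x+\sum_ic_{y_i}d_i\in A$ have density at least $\beta/4$, and so include a line. There are fewer than $4^r$ lines, and a line with wildcard set $I$ gives a translate of $\{c_0d_I,c_1d_I,c_2d_I\}$. Hence
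\begin{equation}\label{ip}
\E_{\emptyset\ne I\subset[r]}\,\E_{x\in K}\prod_jF(x+c_jd_I)\ge\delta_0:=\beta^42^{-3r-5}.
\end{equation}

We choose the $d_i$ at random. Take a uniform element of $V^N$, and colour $[N]$ uniformly at random with $r$ colours. Keep the components of colour $i$, set the others to zero, and let $d_i$ be a uniformly random preimage of the result, chosen independently for each $i$. Then $d_I$ is a uniformly random preimage of a sample from $\nu_{|I|/r}^N$.

Let $m$ be the average of the distributions $\nu_{|I|/r}^N$ over nonempty $I\subset[r]$, and put
\[ w(d)=|G|^N\,m(d)\,1_{C(d)=\mathbf 1}. \]
Expand the indicator function as $M^{-1}\sum_\omega\overline{\omega(\mathbf 1)}\,\omega(C(d))$, summed over the characters of $Z$. By (\ref{ip}), the trivial character contributes at least $\delta_0/M$. Apply Claim~\ref{lift} to the finitely many choices of $\nu_{|I|/r}$ and nontrivial $\omega$. For large $N$, the other characters contribute at most $\delta_0/(2M)$ in total. So we may take $\delta=\delta_0/(2M)$.
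\end{proof}

\begin{proof}[Proof of Theorem~\ref{recurrent}]
Take $\delta$, $N$ and $w$ from Claim~\ref{count}, with $\beta=\alpha/2$.

The conclusion of the claim extends to compact metrizable abelian groups $K$, with $\pi$ continuous and $F$ of mean at least $\alpha$. Indeed, the count is continuous in $F$ for the $L^1$ norm. We may approximate $F$ by a continuous $[0,1]$-valued function on a Lie quotient $(\mathbb R/\Z)^a\times K'$ of $K$ through which $\pi$ factors, where $K'$ is finite. The map $\pi$ is trivial on the torus. Replace the torus by its subgroup of $\ell$-torsion points, apply the claim, and let $\ell\to\infty$.

Now take an ergodic $\Z^n$-system and a set $Y$ with $\mu(Y)\ge\alpha$, and consider
\begin{equation}\label{limit}
\lim_{L\to\infty}\E_{d\in[L]^n}\,w(\pi(d))\,\mu\Big(\bigcap_jT^{-c_jd}Y\Big).
\end{equation}
The weight is constant on the cosets of $M\Z^n$. For an ergodic action and homomorphisms $\varphi,\psi$ such that $\varphi$, $\psi$ and $\psi-\varphi$ have images of finite index, the Kronecker factor is characteristic for the averages of $T^{\varphi(v)}F_1\cdot T^{\psi(v)}F_2$ (see \cite{abb}). Applying this on each coset, we may replace $1_Y$ in (\ref{limit}) by its conditional expectation $F$ on the Kronecker factor.

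That factor is a rotation on a compact group $K_1$, given by a homomorphism $\iota:\Z^n\to K_1$ with dense image. Let $K$ be the closure of $\{(\iota(d),\pi(d)):d\in\Z^n\}$ in $K_1\times G^N$, and regard $F$ as a function on $K$. By equidistribution in $K$, the limit (\ref{limit}) is the count of Claim~\ref{count} for this group, so it is at least $\delta$. Thus some $d\in\N^n$ with $w(\pi(d))>0$ gives an intersection of positive measure. Lemma~\ref{standard}(c) completes the proof.
\end{proof}

\section{Integers}\label{integers}

We now prove Theorem~\ref{main}. As in K\v{r}\'{\i}\v{z}'s construction \cite{kriz}, $D$ will be a union of finite sets living at widely separated scales. If $\cS$ is empty we take $D=\N$, by Szemer\'edi's theorem, so assume that it is not.

By Lemma~\ref{standard}(b), it is enough to consider patterns whose least element is $0$ and whose elements have greatest common divisor $1$. For such a pattern, $\Delta(P)$ is the product of the three gaps. Call it \emph{admissible} if no prime in $\cS$ divides $\Delta(P)$.

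For $j\ge2$, let $S_j$ consist of the $j$ smallest elements of $\cS$, or all of them if there are fewer. Choose $N_j$ large enough for Theorem~\ref{recurrent} to apply with $S=S_j$, $\alpha=1/j$ and every admissible $P\subset\{0,\dots,j\}$. Let $I_{j,p}$ index the coordinates of $G_p^{N_j}$, and let $I_j$ be the disjoint union of these sets over $p\in S_j$. We take for $\pi$ the map on $\Z^{I_j}$ which reduces the coordinates in $I_{j,p}$ modulo $p$. Let $E_j\subset\N^{I_j}$ be the union of the finite sets given by the theorem for these patterns, and let $m_j$ be the largest coordinate of any element of $E_j$.

Identify $I_2,I_3,\dots$ with consecutive intervals which partition $\N$. Define bases $b_i$ and place values $q_i$ by
\[ b_i=2^{j+1}jm_j|I_j|\quad(i\in I_j),\qquad q_i=\prod_{i'<i}b_{i'}, \]
and put
\[ D_j=\Big\{\sum_{i\in I_j}d_iq_i:\ d\in E_j\Big\},\qquad D=\bigcup_{j\ge2}D_j. \]

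\subsection{Admissible patterns}

Let $P$ be admissible, and take a $\Z$-system and a set $Y$ with $\mu(Y)>0$. Choose $j$ with $P\subset\{0,\dots,j\}$ and $\mu(Y)\ge1/j$. Apply the defining property of $E_j$ to the action $d\mapsto T^{\sum d_iq_i}$ of $\Z^{I_j}$. It gives an $n\in D_j$ with $\mu(\bigcap_{c\in P}T^{-cn}Y)>0$. By Lemma~\ref{standard}(a), $D$ is $P$-intersective.

\subsection{The remaining patterns}

Suppose that $p\in\cS$ divides $\Delta(P)$. Then exactly two points of $P$ are congruent modulo $p$, so $P$ is a translate of $\{0,u,v\}$ with $p\nmid u$ and $p\mid v\ne0$. Choose $j_0\ge\max(2,|u|,|v|)$ with $p\in S_{j_0}$. Choose also an integer $R$ greater than $|u|n$ for every $n$ in the finite set $\bigcup_{j<j_0}D_j$.

Let $J\ge j_0$, and let $L_J$ be the product of the bases $b_i$ over $i\in I_2\cup\dots\cup I_J$. Each integer $x\in[0,L_J)$ has a unique expansion $x=\sum x_iq_i$ with $0\le x_i<b_i$. Call $x$ \emph{safe} if
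\[ jm_j\le x_i<b_i-jm_j\qquad\text{whenever }j_0\le j\le J\text{ and }i\in I_j. \]
The proportion of integers in $[0,L_J)$ which are not safe is at most $\sum_{j\ge2}2^{-j}=1/2$.

Let $\Phi_j,\Gamma_j:\Z^{I_{j,p}}\to\F_p$ be given by Lemma~\ref{test}, and put
\[ \Phi(x)=\sum_{j=j_0}^J\Phi_j\big((x_i)_{i\in I_{j,p}}\big),\qquad \Gamma(x)=\sum_{j=j_0}^J\Gamma_j\big((x_i)_{i\in I_{j,p}}\big). \]
By the pigeonhole principle, there is a set $A$ of at least $L_J/(2p^2R)$ safe integers on which $\Phi(x)$, $\Gamma(x)$ and $x\bmod R$ are all constant.

Suppose that $x,x+un,x+vn\in A$ for some $n\in D_j$. We cannot have $j<j_0$, since then $0<|un|<R$. We cannot have $j>J$, since then $|un|\ge L_J$. So $j_0\le j\le J$, and $n$ comes from some $d\in E_j$. As $x$ is safe, adding $un$ or $vn$ to it adds $ud$ or $vd$ to the digits indexed by $I_j$, with no carries, and leaves the other digits alone. Lemma~\ref{test} gives
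\[ \big(\Phi(x+un)-\Phi(x)\big)-\big(\Gamma(x+vn)-\Gamma(x)\big)=1, \]
whereas both brackets vanish by the choice of $A$.

So $A$ contains no set $x+nP$ with $n\in D$. Its density is at least $1/(2p^2R)$, which does not depend on $J$, and $L_J\to\infty$. Hence $D$ is not $P$-intersective, and Theorem~\ref{main} is proved. \qed

\subsection{Conclusion}

To obtain Theorem~\ref{only}, let $\cS$ be the set of all odd primes. If the pairwise coprime numbers $a$, $b$, $a+b$ have no odd prime factor, then $a=b=1$. So the only three-point patterns in $\Z$ for which $D$ is intersective are the arithmetic progressions. By Lemma~\ref{standard}(b), $D$ is $P$-intersective whenever $P\subset\Z^s$ lies in a three-term progression. Any other $P$ contains three points which do not form a progression, and some linear map $\Z^s\to\Z$ sends these to three distinct points which still do not form one. By Lemma~\ref{standard}(b) again, $D$ is not $P$-intersective. This proves Theorem~\ref{only} and answers Question~\ref{q}.

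More generally, Theorem~\ref{main} shows that $P$-intersectivity can imply $Q$-intersectivity, for three-point patterns in $\Z$, only if every prime factor of $\Delta(Q)$ divides $\Delta(P)$. It says nothing about the pairs which satisfy this condition. For instance, we do not know whether every $\{0,1,3\}$-intersective set is a set of $2$-recurrence. It would also be interesting to know whether, for every $k$, some set of $k$-recurrence fails for a three-point pattern in $\Z$. Our argument does not reach this, because Theorem~\ref{bkm} and Claim~\ref{lift} are specific to three functions.

\end{document}
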